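\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\p}[1]{\medskip\noindent\emph{#1}.}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\SSy}{\mathfrak{S}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem*{theorem_a}{Theorem A}
\newtheorem*{theorem_b}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Automatic Continuity for Models of Arithmetic]{Automatic Continuity for Recursively Saturated Models of Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every countable recursively saturated model $M$ of Peano arithmetic has the small index property. Lascar showed this in 1994 under the additional hypothesis of arithmetic saturation. We also prove that $\Aut(M)$ has automatic continuity. It follows that the abstract group $\Aut(M)$ determines its topology and has no nontrivial countable quotient.
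\end{abstract}

\maketitle

\section{Introduction}

A \textit{model} will mean a countable model of Peano arithmetic, $\PA$, in the language $L=\{0,1,+,\cdot,<\}$. A model $M$ is \textit{recursively saturated} if it realizes every computable, finitely satisfiable type with finitely many parameters. Its \textit{standard system} is the family of subsets of $\omega$ coded by elements of $M$. A recursively saturated model is \textit{arithmetically saturated} when its standard system is closed under the Turing jump. Every completion of $\PA$ has recursively saturated models that are not arithmetically saturated.

Pointwise convergence makes $\Aut(M)$ a Polish group. We say $M$ has the \textit{small index property} if every subgroup of $\Aut(M)$ of index less than $2^{\aleph_0}$ is open. A Polish group has \textit{automatic continuity} if all of its homomorphisms to separable topological groups are continuous.

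Lascar \cite{Lascar} proved that arithmetically saturated models have the small index property. His theorem is the starting point for recovering information about a model from its abstract automorphism group; see \cite[Chapter 9]{KS}. It left open whether recursive saturation is enough. The closest result we know of is due to Bahrami \cite{Bahrami}, who recently extended Lascar's method to the pointwise stabilizer of a strong cut in a recursively saturated model. The standard cut is strong only when the model is arithmetically saturated, so this does not reach the full group in any new case. We answer the question for all models.

\begin{theorem_a}
Every countable recursively saturated model of $\PA$ has the small index property.
\end{theorem_a}

Lascar's proof uses generic tuples of automorphisms in the sense of Hodges--Hodkinson--Lascar--Shelah \cite{HHLS}. Building such tuples requires deciding infinitely many consistency questions, which is where the jump enters. The groups do behave differently without it. Kossak--Schmerl \cite{KS95} showed that if a recursively saturated model is not arithmetically saturated, then its automorphism group is the union of a countable chain of proper subgroups.

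\p{Automatic continuity} Our argument applies to arbitrary separable targets.

\begin{theorem_b}
If $M$ is a countable recursively saturated model of $\PA$, then $\Aut(M)$ has automatic continuity.
\end{theorem_b}

We record two consequences.

\begin{corollary}\label{cor:top}
Let $M$ and $M'$ be recursively saturated models. Every group isomorphism $\Aut(M)\to\Aut(M')$ is a homeomorphism, and $\Aut(M)$ carries exactly one Polish group topology.
\end{corollary}

\begin{corollary}\label{cor:quot}
Let $M$ be a recursively saturated model. Then $\Aut(M)$ has no proper normal subgroup of index less than $2^{\aleph_0}$, and hence no proper subgroup of finite index.
\end{corollary}

\p{Outline} Section \ref{models} collects background on models of arithmetic, and Section \ref{tools} develops the tools. The theorems and corollaries are proved in Section \ref{main}.

The key idea comes from Dickmann's work on pure mapping class groups \cite{Dickmann}, which builds on Mann \cite{Mann}, Rosendal--Solecki \cite{RS}, and Dixon--Neumann--Thomas \cite{DNT}. Dickmann fragments a mapping class into two infinite products of commuting, compactly supported pieces. Sierpi\'nski's almost disjoint sets then control each product up to a compactly supported error, and the error is conjugated into a subgroup that is already under control.

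Automorphisms of a model have no useful supports. In place of compactly supported maps we use the automorphisms that fix some nonstandard initial segment pointwise, and we obtain commuting pieces from indiscernible sequences. The subgroups that are already under control are stabilizers of nonstandard strong cuts. Such a cut supplies the jump that $\omega$ lacks, and the Sierpi\'nski argument lets us pass from these cuts down to $\omega$.

\section{Models of Arithmetic}\label{models}

Our references for this section are Kaye \cite{Kaye} and Kossak--Schmerl \cite{KS}. For the rest of the paper, $M=\{m_0,m_1,\dots\}$ is a recursively saturated model, $\SSy$ is its standard system, and $G=\Aut(M)$.

We write $(a)_i$ for the $i$th term of the sequence coded by $a$, and we freely code finite tuples by single elements. The stabilizers $G_a$ form a neighborhood basis of the identity. The pointwise stabilizer of $I\subset M$ is denoted $G_{(I)}$. We let $G_{[\omega]}$ be the subgroup of those $g$ for which there is a nonstandard $c$ with $g(x)=x$ for all $x<c$.

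Elements of $M$ with the same type lie in the same $G$-orbit. Since $\PA$ has definable Skolem functions, the common fixed set of any family of automorphisms is an elementary submodel.

\p{Coded submodels} The family $\SSy$ is a Scott set. Thus it is closed under relative computability and joins, and every consistent theory in $\SSy$ has a complete Henkin extension in $\SSy$. The complete type of any element of $M$ lies in $\SSy$. Conversely, $M$ realizes every finitely satisfiable type in $\SSy$ with finitely many parameters.

A \textit{coded submodel} is an elementary submodel $N=\{(b)_i:i\in\omega\}$, together with this enumeration. The Skolem closure of any element is an example. A sequence of functions $F_k:N\to N$ is \textit{coded} if $\{(k,i,j):F_k((b)_i)=(b)_j\}\in\SSy$.

\begin{lemma}\label{transfer}
Let $N$ be a coded submodel.
\begin{enumerate}[(i)]
\item Let $\bar a$ be a finite tuple in $M$. Let $\Sigma\in\SSy$ be a consistent theory in a computable expansion of $L$ by constants and unary function symbols. Suppose the elements of $N$ and $\bar a$ are named by constants, and $\Sigma$ contains their complete $L$-type. Then $\Sigma$ has a model consisting of a coded submodel $N'\supset N\cup\bar a$ and coded functions, in which these constants name the given elements.
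\item If $f$ is a coded automorphism of $N$, then the extensions of $f$ form a nonempty open subset of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ code $N$. For (i), take a complete Henkin extension of $\Sigma$ in $\SSy$, and keep only the sentences of $L$ with constants. Replace the names for $N$ and $\bar a$ by the terms $(b)_i$ and $\bar a$, and replace the $i$th remaining constant by $(v)_i$. The result is a finitely satisfiable type in $\SSy$. A realization embeds the Henkin model $L$-elementarily in $M$, and we transport the functions to the image.

For (ii), the type $\tp(b)\cup\{(v)_i=f((b)_i):i\in\omega\}$ over $b$ lies in $\SSy$. It is finitely satisfiable because $f$ is elementary. An automorphism sending $b$ to a realization extends $f$. The set of extensions is a union of cosets of $G_b$, so it is open.
\end{proof}

\p{Strong cuts} A \textit{cut} is a nonempty proper initial segment $I$ closed under successor. It is \textit{strong} if for every $b\in M$ there is $d>I$ such that, for all $i\in I$, either $(b)_i\in I$ or $(b)_i>d$. Let $\X$ be the family of intersections of $I$ with sets coded in $M$.

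\begin{proposition}[Kirby--Paris]\label{KP}
If $I$ is strong, then $(I,\X)$ is a model of $\ACA$, the theory of arithmetical comprehension; in particular $I\models\PA$. Below any nonstandard element of $M$ there is a strong cut other than $\omega$.
\end{proposition}

See \cite{KP} and \cite[Chapter 7]{KS}. The second statement is the usual application of overspill to the Kirby--Paris indicator for strong cuts. The next lemma is a form of a result of Kotlarski, Smory\'nski, and Vencovsk\'a; see \cite[Chapter 8]{KS}.

\begin{lemma}\label{KSV}
Let $I$ be a strong cut, and suppose $a$ and $a'$ have the same type over $I$.
\begin{enumerate}[(i)]
\item There is $d>I$ such that $\forall x<d\,(\varphi(a,x)\leftrightarrow\varphi(a',x))$ holds for every $L$-formula $\varphi$.
\item Some element of $G_{(I)}$ sends $a$ to $a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_k(x)$, $k\in\omega$, be a computable sequence of formulas over finitely many parameters, each true throughout $I$. We claim they all hold on a common interval $[0,d]$ with $d>I$. Fix $e>I$, and let $d_k$ be the least $x$ with $\neg\theta_k(x)$ or $x=e$. Each $d_k$ lies above $I$, and recursive saturation codes the sequence $(d_k)$. Strength of $I$ now gives $d$. This proves the claim, and (i) follows.

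For (ii), it suffices by back-and-forth to find, for a given $b$, some $b'$ such that $(a,b)$ and $(a',b')$ have the same type over $I$. List the formulas as $\varphi_0,\varphi_1,\dots$, and let $\theta_k(i)$ be
\[
\exists v\,\forall x<i\ \bigwedge_{l<k}\big(\varphi_l(a,b,x)\leftrightarrow\varphi_l(a',v,x)\big).
\]
This holds for $i\in I$, since the sets $\{x<i:\varphi_l(a,b,x)\}$ have codes in $I$. By the claim, all $\theta_k(d)$ hold for some $d>I$. Recursive saturation provides a common witness $b'$.
\end{proof}

\p{Satisfaction classes} For $e\in M$, an \textit{$e$-class} is a set $S$ of pairs, each consisting of a formula and an assignment in the sense of $M$, with two properties. It obeys Tarski's truth conditions for all formulas with code less than $e$, and $(M,S)$ satisfies induction in the expanded language. We use the following standard facts.

\begin{proposition}\label{facts}
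\leavevmode
\begin{enumerate}[(i)]
\item There is a nonstandard $e$ such that $M$ has an $e$-class. Every recursively saturated $M_0\prec M$ containing $e$ then has an $e$-class as well.
\item If $M_0\prec M$ is cofinal and $(M_0,S_0)$ satisfies induction, then there is a unique $S$ with $(M_0,S_0)\prec(M,S)$.
\item For any finite set of formulas $\varphi(w,v)$, there is an unbounded set $D\subset M$, definable without parameters, such that for each $w\in M$ the truth value of each $\varphi(w,v)$ is constant for all sufficiently large $v\in D$.
\end{enumerate}
\end{proposition}

Part (i) follows from the resplendence of countable recursively saturated models. Part (ii) is the Kotlarski--Schmerl theorem, and (iii) is the main step in the MacDowell--Specker theorem. See \cite[Chapters 1 and 2]{KS}. We fix $e$ as in (i) from now on.

\section{Tools}\label{tools}

\subsection{Automatic continuity}

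A Polish group is \textit{Steinhaus} with constant $k$ if $W^k$ is a neighborhood of the identity whenever $W$ is symmetric and countably many left translates of $W$ cover the group.

\begin{proposition}[{Rosendal--Solecki \cite{RS}}]\label{RS}
Steinhaus Polish groups have automatic continuity.
\end{proposition}

To treat both theorems together, call a subset $W$ of a Polish group \textit{large} if it is either a symmetric set with countably many left translates covering the group, or a subgroup of index less than $2^{\aleph_0}$.

A large set is nonmeager. In the first case this is the Baire category theorem, and in the second it is \cite[Theorem 4.1]{HHLS}. Hence $W^2$ is dense in a neighborhood of the identity. Moreover, $W^2\cap P$ is large in any closed subgroup $P$, since $kW\cap P\subset p(W^2\cap P)$ whenever $p\in kW\cap P$.

Let $P$ act on $P^n$ by simultaneous conjugation, and call a tuple \textit{generic} if its orbit is nonmeager. The next lemma is the tree argument of \cite{HHLS} and Kechris--Rosendal \cite{KR}. We include the proof because we do not assume that there is a single generic orbit.

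\begin{lemma}\label{tree}
Let $P$ be a closed subgroup of $G$ such that the generic tuples are comeager in $P^n$ for every $n$. If $W$ is large in $P$, then $W^{10}$ is a neighborhood of the identity in $P$.
\end{lemma}

\begin{proof}
If $W^5$ is comeager in a nonempty open set, then $gW^5$ meets $W^5$ for all $g$ near the identity, and we are done. So assume that $B=P\setminus W^5$ is nonmeager in every nonempty open set.

Let $\bar y\in P^n$ be generic, with centralizer $Z$. We claim that for comeagerly many $y$, the tuple $(\bar y,y)$ is generic and the $Z$-conjugacy class of $y$ is nonmeager. There are countably many nonmeager orbits in $P^{n+1}$, and their union is comeager. By the Kuratowski--Ulam theorem, this union has a comeager section over some conjugate of $\bar y$, and hence over $\bar y$. The section is a countable union of $Z$-conjugacy classes. Discarding the meager ones proves the claim.

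Choose such a $y$ in $W$. For finite $F\subset M$, the group $Z\cap G_{(F)}$ has countable index in $Z$. The conjugates of $y$ under this group therefore form a nonmeager analytic set, which must meet $B$.

We now define $h_s,x_s\in P$ for $s\in2^{<\omega}$, starting from $h_\emptyset=1$, so that $\bar y_s=(h_sx_th_s^{-1})_{t\subsetneq s}$ is generic. Given $h_s$, choose $y\in W$ with $(\bar y_s,y)$ generic, and choose $z$ centralizing $\bar y_s$ with $zyz^{-1}\in B$. We may require $z$ to fix $m_i$ and $h_s(m_i)$ for $i\le|s|$. Set
\[
x_s=h_s^{-1}yh_s,\qquad h_{s0}=h_s,\qquad h_{s1}=zh_s.
\]
Along each $\sigma\in2^\omega$, the $h_s$ converge to some $h_\sigma\in P$. The element $h_\sigma x_sh_\sigma^{-1}$ lies in $W$ if $\sigma$ extends $s0$, and in $B$ if $\sigma$ extends $s1$.

Fewer than $2^{\aleph_0}$ right translates of $W$ cover $P$. So there are $s$, $\sigma\supset s0$, and $\tau\supset s1$ with $h_\tau h_\sigma^{-1}\in W^2$. Then $h_\tau x_sh_\tau^{-1}\in W^5$, a contradiction.
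\end{proof}

\subsection{A Sierpi\'nski lemma}

Let $H$ be the integer Heisenberg group of infinite rank. It is generated by a central element $u$ and elements $x_i,y_i$ for $i\in\omega$, with relations
\[
[x_i,x_j]=[y_i,y_j]=1,\qquad [x_i,y_i]=u,\qquad [x_i,y_j]=1\quad(i\ne j).
\]
As an extension of a free abelian group by $\Z$, it is left-orderable.

Let $b\in M$. Suppose $\rho_1,\rho_2,\dots:H\to G_b$ are homomorphisms such that
\begin{enumerate}[(i)]
\item $\rho_n(H)$ commutes with $\rho_l(H)$ whenever $n\ne l$,
\item each element of $M$ is fixed by $\rho_n(H)$ for all but finitely many $n$, and
\item $\rho_n(u)\in G_{[\omega]}$ for all $n$.
\end{enumerate}
By (i) and (ii), the formula $(\gamma_n)\mapsto\prod_n\rho_n(\gamma_n)$ defines a homomorphism from $\prod_nH$ to $G_b$. We call an automorphism of the form $\prod_n\rho_n(u)$ \textit{layered over $b$}. These replace the infinite products of disjointly supported mapping classes in \cite{Dickmann}.

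\begin{lemma}\label{sierp}
If $W$ is large in $G$ and $h$ is layered over $b$, then $h\in W^8\cdot(G_{[\omega]}\cap G_b)$.
\end{lemma}

\begin{proof}
Index the generators of $H$ by $2^{<\omega}$. The branches of this tree form an almost disjoint family of size $2^{\aleph_0}$. For $\alpha\in2^\omega$, put
\[
X_\alpha=\prod_n\rho_n(x_{\alpha|n}),\qquad Y_\alpha=\prod_n\rho_n(y_{\alpha|n}).
\]
By the pigeonhole principle, there are distinct $\alpha,\beta,\gamma$ such that $X_\alpha$ and $X_\beta$ lie in one left translate of $W$, and so do $Y_\alpha$ and $Y_\gamma$. Therefore
\[
g=[X_\beta^{-1}X_\alpha,\,Y_\gamma^{-1}Y_\alpha]\in W^8.
\]
Computing coordinatewise gives $g=\prod_n\rho_n(u^{k_n})$, where $k_n=1$ as soon as $\alpha|n$, $\beta|n$, and $\gamma|n$ are distinct. So $g^{-1}h$ is a finite product of powers of the $\rho_n(u)$.
\end{proof}

\subsection{Tools of Lascar}

Let $I<e$ be a strong cut and $S$ an $e$-class. We carry out the construction of existentially closed tuples from \cite{Lascar,LS} inside $(I,\X)$. Relativizing Lascar's method to a strong cut is also the approach of Bahrami \cite{Bahrami}. We need a different statement from hers, so we prove it here.

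An \textit{$I$-formula} is a formula in the sense of $I$, and we evaluate it in $M$ using $S$. A \textit{family} is a sequence $((a)_j)_{j\in X}$ with $a\in M$ and $X\in\X$. Finite tuples are examples. The \textit{$I$-type} of a family is the set of $I$-formulas it satisfies.

Induction in $(M,S)$ shows that $I$-types belong to $\X$. It also shows that $S$ is sound for proofs in $I$. Call $\Sigma\in\X$ \textit{$I$-consistent} if it is consistent in the sense of $(I,\X)$. By soundness, this holds whenever every bounded part of $\Sigma$ is satisfied by a family. The converse takes the following form.

\begin{enumerate}
\item[(R)] Suppose $\Sigma\in\X$ is $I$-consistent and contains the $I$-type of a given family. Then the family extends to one satisfying $\Sigma$.
\end{enumerate}

To see this, let $k\in I$. Take the conjunction of the formulas of $\Sigma$ below $k$, and existentially quantify the new variables. This $I$-formula belongs to the given $I$-type, because its negation cannot belong to $\Sigma$. So some assignment agrees with the family below $k$ and satisfies $\Sigma$ below $k$. Overspill in $(M,S)$ gives such an assignment for some $k>I$, which proves (R).

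Let $P(S,I)$ be the closed subgroup of $G$ that preserves the $I$-type of every element. It fixes $I$ pointwise, since elements of $I$ are named by numerals. It preserves $I$-types of families, since the $I$-type of $a$ determines that of $((a)_j)_{j\in I}$. It contains every automorphism of $(M,S)$ that fixes $I$ pointwise. Finally, by (R) and back-and-forth, finite tuples with the same $I$-type lie in the same $P(S,I)$-orbit. We refer to this last property as \textit{homogeneity}.

\begin{lemma}\label{generic}
For $P=P(S,I)$ and every $n\in\omega$, the generic tuples are comeager in $P^n$.
\end{lemma}

\begin{proof}
A \textit{block} is an $(n+1)$-tuple $z=(z^0,\dots,z^n)$ of variables or elements. For a collection of blocks, let $E$ be the set of all $I$-formulas
\[
\varphi(z_1^0,\dots,z_k^0)\leftrightarrow\varphi(z_1^i,\dots,z_k^i),
\]
where $1\le i\le n$, $k\in I$, and $z_1,\dots,z_k$ are blocks of the collection. A block $c$ of elements determines the open set
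\[
O(c)=\{\bar g\in P^n:g_i(c^0)=c^i\text{ for }1\le i\le n\},
\]
and these sets form a basis. By homogeneity, $O(c)\cap O(d)\neq\emptyset$ exactly when $c$ and $d$ together satisfy $E$.

Fix a nonempty $O(a)$, and let $V=P\cap G_{a^0}$. We will find a nonempty open $O'\subset O(a)$ such that $V\cdot O_1$ meets $O_2$ for all nonempty open $O_1,O_2\subset O'$.

\p{Step 1: an existentially closed family} Take blocks of variables $z_j$ for $j\in I$. Begin with $E$ and the $I$-type of $a$ in the variables $z_0$. This set is $I$-consistent, as we may give every block the value $a$.

Working in $(I,\X)$, list the formulas $\psi_t(\bar z,w)$, $t\in I$, where $w$ is one further block. At stage $t$, let $l>0$ be least such that $z_l$ occurs neither in $\psi_t$ nor in a formula added at an earlier stage. Add $\psi_t(\bar z,z_l)$ if this preserves $I$-consistency. This is a recursion with an arithmetical oracle. By Proposition \ref{KP}, the resulting set belongs to $\X$ and is $I$-consistent. By (R), it is satisfied by a family of blocks $\mathbf b=(b_j)_{j\in I}$ with $b_0=a$. This family has the following property.

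\begin{enumerate}
\item[($*$)] If $\mathbf b$ and a block $c$ together satisfy $E$, then every $I$-formula over $\mathbf b$ that holds of $c$ also holds of some $b_l$.
\end{enumerate}

Indeed, suppose $\psi_t(\mathbf b,c)$ holds, and let $z_l$ be the block chosen at stage $t$. Assign $c$ to $z_l$, and assign $b_j$ to every other $z_j$. This assignment shows that adding $\psi_t(\bar z,z_l)$ preserved $I$-consistency. So the formula was added, and $b_l$ satisfies it.

\p{Step 2: the open set} Put $O'=\bigcap_{j\in I}O(b_j)$, and let $r\in M$ code the family $(b_j^0)_{j\in I}$. Membership of $\bar g$ in $O'$ depends only on the elements $g_i(r)$, so $O'$ is open. By $E$, the families $(b_j^0)_j$ and $(b_j^i)_j$ have the same $I$-type. Hence (R) gives $r_i$ such that $(r,(b^0_j)_j)$ and $(r_i,(b^i_j)_j)$ have the same $I$-type. Choose $g_i\in P$ with $g_i(r)=r_i$. Then $g_i(b_j^0)=(r_i)_j=b_j^i$ for all $j\in I$, so $O'$ is nonempty.

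\p{Step 3: amalgamation} Let $O(c),O(d)\subset O'$ be nonempty. Each of $c$ and $d$ satisfies $E$ together with $\mathbf b$. We seek a block $c'$ that has the $I$-type of $c$ over $\mathbf b$ and satisfies $E$ together with $d$. By ($*$), every bounded part of these requirements is met by some $b_l$. So $c'$ exists by (R). By homogeneity, some $k\in V$ sends $c$ to $c'$. Then $k\cdot O(c)=O(c')$ meets $O(d)$, as desired.

\p{Step 4: generic tuples} By Step 3, comeagerly many points of $O'$ have a $V$-orbit that is dense in $O'$. We may take $O(a)$ inside any nonempty open set, and $V$ inside any open subgroup. Thus comeagerly many $\bar g\in P^n$ have a somewhere dense orbit under every open subgroup of $P$.

Every such $\bar g$ is generic. Otherwise, its orbit is covered by countably many closed nowhere dense sets. By the Baire category theorem, some coset of an open subgroup then sends $\bar g$ into a single one of them, which is impossible.
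\end{proof}

\subsection{Fragmentation}

We need two decompositions. The first moves a sequence in $G_{(I)}$ into groups of the form $P(S,I)$. Call $M_0\prec M$ \textit{rich} if it is cofinal and, for each $b\in M_0$, every type over $b$ realized in $M$ is realized in $M_0$. A rich submodel is recursively saturated.

\begin{lemma}\label{frag1}
Let $I$ be a strong cut, let $b_0\in M$, and let $f_n\to1$ in $G_{(I)}\cap G_{b_0}$. Then $f_n=g_nh_n$ for sequences $g_n\to1$ and $h_n\to1$ in $G_{(I)}\cap G_{b_0}$, each of which has a rich common fixed set.
\end{lemma}

\begin{proof}
Let $C$ be the group of sequences in $G_{(I)}\cap G_{b_0}$ that tend to the identity. It acts on the countable set of eventually constant sequences in $M$ as a closed permutation group, so it is Polish. The basic open sets have the form
\[
O=\{(g_n):g_n(a)=a_n\text{ for all }n\},
\]
where $a_n=a$ for all but finitely many $n$. Every element of a Polish group is a product of two elements of any comeager subset. It therefore suffices to show that the following open conditions on $(g_n)$ are dense, for all $m,b,b'\in M$:
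\begin{enumerate}[(a)]
\item some $c>m$ is fixed by all $g_n$;
\item some $g_n$ moves $b$, or all $g_n$ fix some $c$ with $\tp(c/b)=\tp(b'/b)$.
\end{enumerate}

Let $O$ be nonempty. We may assume that $a$ codes $b_0$ and $b$. By Lemma \ref{KSV}(i), there is $d>I$ such that $(a,x)$ and $(a_n,x)$ have the same type for all $n$ and all $x<d$. Let $\pi(v)$ be the computable type consisting of the formulas
\[
\forall x<d\ \big(\varphi(a,x,v)\leftrightarrow\varphi(a_n,x,v)\big).
\]
It has finitely many parameters. If $c$ realizes $\pi$, then Lemma \ref{KSV}(ii) gives $g_n\in G_{(I)}$ sending $(a,c)$ to $(a_n,c)$. Taking $g_n=1$ whenever $a_n=a$, we obtain a point of $O$ that fixes $c$.

For (a), take finitely many formulas $\varphi$, and let $D$ be as in Proposition \ref{facts}(iii). The eventual truth value of $\varphi(w,x,v)$ along $D$ is a parameter-free definable property of $(w,x)$. So it is the same for $(a,x)$ and $(a_n,x)$ when $x<d$. By collection, all sufficiently large $v\in D$ satisfy the corresponding part of $\pi$. Hence $\pi\cup\{v>m\}$ is finitely satisfiable, and so it is realized.

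For (b), we may assume that the sequences in $O$ fix $b$. Every element definable from $b$ then realizes $\pi$. Each finite part of the computable type $\{\theta(v,b)\leftrightarrow\theta(b',b)\}_\theta$ is satisfied by such an element. So the union of the two types is realized.
\end{proof}

The second decomposition produces layered automorphisms. Each layer comes from the following Ehrenfeucht--Mostowski construction, which takes place outside $M$.

\begin{lemma}\label{step}
Let $N^+$ be an expansion of a model $N$, and let $h$ be an automorphism of $N$ definable in $N^+$. Let $a,c$ lie in an elementary extension of $N$, with $h\cup\{a\mapsto c\}$ elementary. Suppose that one of $\tp_L(c/Na)$ and $\tp_L(a/Nc)$ is finitely satisfiable in $N$.

Then some elementary extension of $N^+$ contains a realization $(a^*,c^*)$ of $\tp_L(a,c/N)$ and has an action $\rho$ of $H$ by automorphisms fixing $N$ pointwise, such that $\rho(u)h(a^*)=c^*$.
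\end{lemma}

\begin{proof}
We may assume that $N^+$ has Skolem functions. Suppose first that $\tp_L(c/Na)$ is finitely satisfiable in $N$. Then it is the limit type of an ultrafilter $U$ on $N$.

In the language of $N^+$, form a sequence in which each term realizes the limit type of $U$ over $N$ and the earlier terms. This coheir sequence is indiscernible over $N$. Fix a left order on $H$ with $1<u$. By compactness, there is an indiscernible sequence $(d_\gamma)_{\gamma\in H}$ whose increasing finite tuples have the same types over $N$. The Skolem hull of $N$ and the $d_\gamma$ is an elementary extension of $N^+$. The rule $\rho(\gamma)d_\delta=d_{\gamma\delta}$ defines an action of $H$ on this hull that fixes $N$ pointwise.

Put $a^*=h^{-1}(d_1)$ and $c^*=d_u$, so that $\rho(u)h(a^*)=c^*$. Since $d_1$ and $c$ have the same $L$-type over $N$, so do $a^*$ and $a$. For an $L$-formula $\varphi$ over $N$, we then have
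\begin{align*}
\varphi(a^*,c^*)&\iff\{m\in N:\varphi(a^*,m)\}\in U\\
&\iff\{m\in N:\varphi(a,m)\}\in U\iff\varphi(a,c).
\end{align*}

In the other case, apply the same construction to $h^{-1}$ and the pair $(c,a)$, using a left order with $1<u^{-1}$. This gives $\rho(u^{-1})h^{-1}(c^*)=a^*$. The conclusion follows because $\rho(u)$ commutes with $h$.
\end{proof}

\begin{lemma}\label{frag2}
For every $b\in M$, comeagerly many elements of $G_b$ are products of two automorphisms layered over $b$.
\end{lemma}

\begin{proof}
We give a winning strategy for the second player in the Banach--Mazur game on $G_b$; see \cite[Theorem 8.33]{Kechris}.

After round $n$, we will have coded submodels $N_0\subset\dots\subset N_n$ and nonstandard elements $c_1,\dots,c_n\in N_n$. For $j=1,2$, we will also have coded actions $\rho^j_1,\dots,\rho^j_n$ of $H$ on $N_n$ that extend those of the previous round. We require:
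\begin{enumerate}[(1)]
\item for each $j$, the $\rho_l^j$ are pairwise commuting actions by $L$-automorphisms;
\item $\rho_l^j(H)$ fixes $N_{l-1}$ pointwise;
\item $\rho_l^j(u)$ fixes every element below $c_l$.
\end{enumerate}
Write $h_n^j=\rho_1^j(u)\cdots\rho_n^j(u)$. Our move in round $n$ is the set $O_n$ of all extensions of $h_n^2h_n^1$ to $M$, which is nonempty and open by Lemma \ref{transfer}(ii). To begin, let $N_0$ be the Skolem closure of $b$ and let $h_0^j=1$, so that $O_0=G_b$.

Suppose the first player chooses a nonempty open subset of $O_n$. It contains a nonempty set $\{f\in G:f(a)=a'\}$, where we may assume that $a$ codes $m_n$. The map $h_n^2h_n^1\cup\{a\mapsto a'\}$ is then elementary.

Take constants for $N_n,a,a',c_{n+1}$, and function symbols $\rho_l^j(\gamma)$ for $l\le n+1$ and $\gamma\in H$. Let $\Sigma$ be the theory consisting of
\begin{itemize}
\item the complete $L$-type of $N_n,a,a'$ and the graphs of the old actions on $N_n$,
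\item statements (1), (2), and (3) for $l\le n+1$,
\item the sentences $c_{n+1}>k$ for $k\in\omega$, and
\item the equation $h_{n+1}^2h_{n+1}^1(a)=a'$.
\end{itemize}
Since $H$ is a computable group and the old data are coded, $\Sigma\in\SSy$.

We claim that $\Sigma$ is consistent. Extend $h_n^1(\tp(a/N_n))$ to a type over $N_n\cup\{a,a'\}$ that is finitely satisfiable in $N_n$. Let $c$ realize it in an elementary extension of $M$. Both $h_n^1\cup\{a\mapsto c\}$ and $h_n^2\cup\{c\mapsto a'\}$ are elementary.

Apply Lemma \ref{step} to $(N_n,\rho^1_1,\dots,\rho^1_n)$ with $h_n^1$ and the pair $(a,c)$. Apply it again to $(N_n,\rho^2_1,\dots,\rho^2_n)$ with $h_n^2$ and the pair $(c,a')$. Call the new actions $\rho_{n+1}^1$ and $\rho_{n+1}^2$. Let $T_j$ be the theory of the $j$th resulting structure, including its new action and constants for $N_n$ and the pair. The old actions still satisfy (1)--(3), since the extensions are elementary. Each new action commutes with the corresponding old ones, since it preserves the expanded structure.

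Let $q$ be the complete $L$-type of $N_n,a,c,a'$. Each $T_j\cup q$ is consistent, because the third element can be realized in an elementary extension. The languages of $T_1\cup q$ and $T_2\cup q$ meet in the language of the complete theory $q$. By Robinson's joint consistency theorem, $T_1\cup T_2\cup q$ has a model. There $h_{n+1}^1(a)=c$ and $h_{n+1}^2(c)=a'$, so all sentences of $\Sigma$ that do not involve $c_{n+1}$ hold. Any finite set of the remaining sentences holds when $c_{n+1}$ is a large standard number. This proves the claim.

Lemma \ref{transfer}(i) now gives $N_{n+1}$, its actions, and $c_{n+1}$. The set $O_{n+1}$ lies inside the first player's move, and $m_n\in N_{n+1}$.

At the end of the game, $M=\bigcup_nN_n$, and each $\rho_l^j$ is an action on $M$. By (1)--(3), the automorphisms $h^j=\prod_l\rho_l^j(u)$ are layered over $b$, and $h^j$ agrees with $h_n^j$ on $N_n$. Hence $\bigcap_nO_n=\{h^2h^1\}$.
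\end{proof}

\section{Proof of Main Results}\label{main}

We first treat the stabilizer of one strong cut, then all of $G_{[\omega]}$ at once, and finally the whole group.

\subsection{Automorphisms fixing an initial segment}

\begin{proposition}\label{onecut}
Let $W$ be large in $G$, and let $I<e$ be a strong cut. Then $G_{(I)}\cap G_b\subset W^{40}$ for some $b\in M$.
\end{proposition}

\begin{proof}
Otherwise, there is a sequence $f_n\to1$ in $G_{(I)}\cap G_e$ with no term in $W^{40}$. Write $f_n=g_nh_n$ as in Lemma \ref{frag1}, and let $M_0$ be the common fixed set of the $g_n$. It is cofinal, recursively saturated, and contains $e$.

By Proposition \ref{facts}, $M_0$ has an $e$-class $S_0$, and there is a unique $S$ with $(M_0,S_0)\prec(M,S)$. Then $S$ is an $e$-class on $M$. By uniqueness, each $g_n$ preserves $S$, so $g_n\in P(S,I)$.

The set $W^2\cap P(S,I)$ is large in $P(S,I)$. Lemmas \ref{tree} and \ref{generic} therefore give $g_n\in W^{20}$ for all large $n$. The same argument, with another class, applies to the $h_n$. Thus $f_n\in W^{40}$ for all large $n$, a contradiction.
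\end{proof}

The element $b$ depends on $I$. We remove this dependence by conjugation, in the way compactly supported errors are handled in \cite{Dickmann}.

\begin{proposition}\label{allcuts}
Let $W$ be large in $G$, and suppose $W^2$ is dense in $G_{b_0}$. Then $G_{[\omega]}\cap G_{b_0}\subset W^{88}$.
\end{proposition}

\begin{proof}
Let $f\in G_{[\omega]}\cap G_{b_0}$. By Proposition \ref{KP}, there is a strong cut $J\neq\omega$ that $f$ fixes pointwise. Choose a nonstandard $c\in J$ below $e$, and then a strong cut $I<c$. Let $b$ be given by Proposition \ref{onecut} for $I$.

Apply Lemma \ref{frag1} to the sequence $f,1,1,\dots$ in $G_{(J)}\cap G_{b_0}$. This writes $f=gh$ in that group, where each factor fixes a rich submodel containing $b_0$ and $c$. In particular, $g$ fixes some $b'$ with the same type as $b$ over $(b_0,c)$.

By density, some $k\in W^2$ sends $(b,c)$ to $(b',c)$. Since $k$ preserves the interval $[0,c]$, the conjugate $k^{-1}gk$ fixes this interval pointwise. It also fixes $b$, so it lies in $G_{(I)}\cap G_b\subset W^{40}$. Hence $g\in W^{44}$. Likewise $h\in W^{44}$.
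\end{proof}

\subsection{Theorems A and B}

\begin{proposition}\label{steinhaus}
If $W$ is large in $G$, then $W^{384}$ contains an open subgroup. In particular, $G$ is Steinhaus with constant $384$.
\end{proposition}

\begin{proof}
Choose $b_0$ such that $W^2$ is dense in $G_{b_0}$. By Lemma \ref{sierp} and Proposition \ref{allcuts}, every automorphism layered over $b_0$ lies in $W^{96}$. By Lemma \ref{frag2}, $W^{192}$ contains a comeager subset of $G_{b_0}$. Therefore $G_{b_0}\subset W^{384}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
A subgroup of index less than $2^{\aleph_0}$ is large and equals all of its powers. It is open by Proposition \ref{steinhaus}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Combine Propositions \ref{steinhaus} and \ref{RS}.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor:top}]
Theorem B applies to both an isomorphism and its inverse. It also shows that the identity map from $G$ to any other Polish group topology on $G$ is continuous. This map is then a homeomorphism by the open mapping theorem for Polish groups.
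\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quot}]
Let $K$ be a normal subgroup of index less than $2^{\aleph_0}$. By Theorem A, it contains some $G_b$. By normality, it contains $G_{b'}$ for every $b'$ with the same type as $b$.

Given $f\in G$, consider the type
\[
\tp(b)\cup\{\varphi(b,v)\leftrightarrow\varphi(f(b),v):\varphi\text{ an $L$-formula}\}
\]
in the variable $v$. It lies in $\SSy$, and each finite part is satisfied by an element definable without parameters. Let $b'$ realize it. Some $g\in G_{b'}$ sends $b$ to $f(b)$, so $f\in G_{b'}G_b\subset K$. Thus $K=G$.

The last assertion follows because every subgroup of finite index contains a normal subgroup of finite index.
\end{proof}

\end{document}
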